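# The extremal Gaussian minorant with spectrum in a cube: the critical dimension is eleven

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carneiro, Littmann and Vaaler found the best band-limited minorant of the Gaussian on $\mathbb R$. Gonçalves, Kelly and Madrid asked for the analogue on $\mathbb R^d$ with spectrum in a box, and proved an upper bound that is asymptotically sharp. For the radial Gaussian and the cube, we prove that their bound is attained at every scale if and only if $d\le 11$, and we give an explicit extremal function. For sufficiently large boxes we solve the problem in every dimension. As a consequence, Gaussian subordination gives exact extremal minorants and sharp Hilbert-type inequalities for $d\le 11$.

## 1. Introduction

Write $\widehat F(\xi)=\int F(x)e^{-2\pi i x\cdot\xi}dx$, $Q=[-1,1]^d$ and $\Lambda=(\mathbb Z+\frac12)^d$. Let $\mathcal B_d$ be the space of real, continuous, integrable functions on $\mathbb R^d$ with Fourier transform supported in $Q$. For $\lambda_1,\dots,\lambda_d>0$ put
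$$G(x)=e^{-\pi\sum_j\lambda_jx_j^2},\qquad I(\lambda_1,\dots,\lambda_d)=\sup\Big\{\int F:\ F\in\mathcal B_d,\ F\le G\Big\}.$$
Any box $\prod[-a_j,a_j]$ reduces to $Q$ by scaling. When all the $\lambda_j$ equal $\lambda$, we write $G_\lambda$ and $I_d(\lambda)$.

Every $F\in\mathcal B_d$ satisfies $F=F*\varphi$ for a fixed Schwartz function $\varphi$. Hence Poisson summation holds pointwise, and fixing one variable gives an element of $\mathcal B_{d-1}$. In particular $\int F=\sum_{n\in\Lambda}F(n)$, so
$$I(\lambda_1,\dots,\lambda_d)\le\prod_{j=1}^d\theta(\lambda_j),\qquad \theta(\lambda)=\sum_{n\in\mathbb Z}e^{-\pi\lambda(n+\frac12)^2}.\tag{1}$$
A minorant attains this bound exactly when it equals $G$ on $\Lambda$.

### Previous results

For $d=1$, Carneiro, Littmann and Vaaler [CLV] introduced the following functions, where $x_n=n+\frac12$:
$$K_\lambda(x)=\frac{\cos\pi x}{\pi}\sum_{n\in\mathbb Z}\frac{(-1)^{n+1}G_\lambda(x_n)}{x-x_n},\qquad 
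L_\lambda(x)=\frac{\cos^2\pi x}{\pi^2}\sum_{n\in\mathbb Z}\Big(\frac{G_\lambda(x_n)}{(x-x_n)^2}+\frac{G_\lambda'(x_n)}{x-x_n}\Big).$$
Both are integrable and equal $G_\lambda$ on $\mathbb Z+\frac12$. Their spectra lie in $[-\frac12,\frac12]$ and $[-1,1]$ respectively. Theorem 2 of [CLV] shows that $L_\lambda\le G_\lambda$, so (1) is an equality for $d=1$. That paper also finds the extremal majorant, and treats many other functions by integrating in $\lambda$.

In higher dimensions, Carneiro and Littmann [CL] solved the one-sided problems for spectrum in a *ball*. For a *box*, Gonçalves, Kelly and Madrid [GKM] showed that the tensor product of the one-dimensional majorants is extremal. This method fails for minorants, since $L_\lambda$ changes sign, and they posed the problem of finding "the high dimensional analogue of Theorem 2" of [CLV].

They proved (1) and showed that it is sharp up to a factor $1+5de^{-\pi/\max\lambda_j}$ when $\max\lambda_j$ is small [GKM, Theorem 2]. For large $\lambda$ their minorant has negative integral. To my knowledge this is the best previous result, and $I$ has not been determined in any case with $d\ge2$. See [CEGK] for the related problem of minorizing the indicator function of a box.

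### New results

Define
$$\mathcal F(x)=\sum_{j=1}^dL_{\lambda_j}(x_j)\prod_{i\ne j}K_{\lambda_i/2}(x_i)^2-(d-1)\prod_{i=1}^dK_{\lambda_i/2}(x_i)^2,\tag{2}$$
where now $x=(x_1,\dots,x_d)$. Then $\mathcal F\in\mathcal B_d$ and $\mathcal F=G$ on $\Lambda$, so $\mathcal F$ is extremal whenever it is a minorant. Formula (2) has the shape of the construction of Selberg used in [GKM]. The difference is that the one-dimensional majorant is replaced by $K_{\lambda/2}^2$, which is not a majorant.

**Theorem 1.**

(a) *If $d\le11$, then $\mathcal F\le G_\lambda$ for every $\lambda>0$. Hence $I_d(\lambda)=\theta(\lambda)^d$.*

(b) *There is a constant $\lambda_0$ such that $I_d(\lambda)<\theta(\lambda)^d$ for all $d\ge12$ and all $\lambda\ge\lambda_0$.*

For $d=1$ we have $\mathcal F=L_\lambda$, the extremal function of [CLV].

**Theorem 2.**

(a) *In any dimension, if $\max_j\lambda_j\le 2/(2+\sqrt d)^2$, then $\mathcal F\le G$ and (1) is an equality.*

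(b) *For all large $\lambda$ we have $I(\lambda,11\lambda)<\theta(\lambda)\theta(11\lambda)$.*

Part (a) replaces the asymptotic result of [GKM] by an exact one. Part (b) shows that Theorem 1(a) does not extend to all boxes, even in the plane.

**Theorem 3.** *Let $d\le 11$, and let $\nu$ be a nonnegative Borel measure on $(0,\infty)$ with*
$$\Delta:=\int\big(\lambda^{-d/2}-\theta(\lambda)^d\big)\,d\nu(\lambda)<\infty .$$
*Let $g$ be real, locally integrable, continuous on $\mathbb R^d\setminus\{0\}$ and of polynomial growth at infinity. Suppose that $\widehat g=\int\widehat{G_\lambda}\,d\nu(\lambda)$ outside $Q$, as distributions. Then the minimum of $\int(g-l)$, over real entire $l\le g$ whose distributional Fourier transform is supported in $Q$, exists and equals $\Delta$.*

This covers all finite positive mixtures of Gaussians, such as $e^{-|x|^r}$ for $0<r\le2$. It also covers $-\log(|x|^2+\alpha^2)$, and $\Gamma(-s/2)|x|^s$ for $s>-d$, $s\ne0,2,4,\dots$. For continuous $g$, [GKM] gives the lower bound $\Delta$ but not its attainment.

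**Corollary 4.** *Let $d\le11$, and let $\phi(\xi)=\int_{(0,\infty)} e^{-\pi s|\xi|^2}d\mu(s)$, with $\mu\ge0$, be finite for $\xi\neq0$. Put $\vartheta(s)=\sum_{n\in\mathbb Z}(-1)^ne^{-\pi sn^2}$. If $\xi_1,\dots,\xi_N\in\mathbb R^d$ satisfy $\|\xi_i-\xi_j\|_\infty\ge1$ for $i\ne j$, then for all complex $a_j$,*
$$\sum_{i\ne j}a_i\overline{a_j}\,\phi(\xi_i-\xi_j)\ge-\Big(\int(1-\vartheta(s)^d)\,d\mu(s)\Big)\sum_j|a_j|^2 .$$
*The constant is best possible.*

For $d=3$ and $\phi(\xi)=1/|\xi|$, the constant is the Madelung constant $1.7475\ldots$ of rock salt.

I do not claim uniqueness of the extremal functions for $d\geq 2$, and I do not determine $I$ when (1) is strict. All numerical steps below are evaluations of elementary functions at stated points.

## 2. Reduction to one variable

We represent the interpolation errors by Laplace transforms, as in [CL]. For a real variable $x$ put
$$u=x^2,\qquad v=x^2-\tfrac14,\qquad v_n=n(n+1),\qquad \ell=\ell(v)=-\frac{\cos\pi x}{\pi v}=\prod_{n\ge1}\Big(1-\frac v{v_n}\Big).$$

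Let $Z$ be a sum of independent exponential random variables with means $1/v_n$, $n\ge1$. Then $\mathbb EZ=1$, and $\mathbb Ee^{vZ}=1/\ell(v)$ for $v<2$. Let $\Phi(y)=\mathbb P(Z\le y)$ and $\Psi=\Phi*\Phi$. If $Z'$ is an independent copy of $Z$, then
$$\Psi(y)=\mathbb E(y-Z-Z')_+\ge(y-2)_+.\tag{3}$$
For $v<0$ we have $\int_0^\infty\Phi e^{vy}dy=-1/(v\ell)$ and $\int_0^\infty\Psi e^{vy}dy=1/(v\ell)^2$. Inversion gives the classical expansions (compare [BPY])
$$\Phi(y)=\sum_{n\ge0}(-1)^n(2n+1)e^{-v_ny}=\Big(\frac\pi y\Big)^{3/2}e^{y/4}\sum_{n\ge0}(-1)^n(2n+1)e^{-\pi^2(2n+1)^2/(4y)},\tag{4}$$
$$\Psi(y)=\sum_{n\ge0}\big((2n+1)^2y-2\big)e^{-v_ny}=\frac{4\pi^{5/2}}{y^{3/2}}e^{y/4}\sum_{n\ge1}(-1)^{n-1}n^2e^{-\pi^2n^2/y}.\tag{5}$$
The right-hand forms come from expanding $\pi/\cosh(\pi\sqrt s)$ and its square in powers of $e^{-\pi\sqrt s}$, where $s=-v-\frac14$. The left-hand forms then follow by Poisson summation.

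By Jacobi's identity, $\Phi(y)=\prod_{n\ge1}(1-e^{-2ny})^3$. Thus $\Phi$ is log-concave, and
$$\frac{2y-2}{\Phi(y)^2}\ge\frac{2y-2}{(1-e^{-2y})^6}\ge\frac32\qquad(y\ge\tfrac85).\tag{6}$$
Indeed, the middle expression is increasing on this range and equals $1.54\ldots$ at $y=8/5$.

Put $t=\pi\lambda/2$. Pairing opposite nodes gives $K_{\lambda/2}(x)=e^{-t/4}\ell a$ and $L_\lambda(x)=e^{-t/2}\ell^2b$, where
$$a=v\sum_{n\ge0}\frac{(-1)^n(2n+1)e^{-tv_n}}{v-v_n},\qquad b=v^2\sum_{n\ge0}e^{-2tv_n}\Big(\frac{(2n+1)^2}{(v-v_n)^2}-\frac{2t(2n+1)^2-2}{v-v_n}\Big).\tag{7}$$
Define $W(t)=\int_0^t\Phi(y)e^{vy}dy$ and $T(t)=\int_0^{2t}\Psi(y)e^{vy}dy$. Then
$$k=k(t):=\frac{K_{\lambda/2}(x)}{G_{\lambda/2}(x)}=e^{tv}\ell a=1+v\ell\,W(t),\qquad D:=1-\frac{L_\lambda(x)}{G_\lambda(x)}=(v\ell)^2\,T(t).\tag{8}$$
For $v<0$ these identities follow by integrating the left-hand series in (4) over $(t,\infty)$ and that in (5) over $(2t,\infty)$. They extend to all $v$ by analyticity. For $v<2$, (8) also gives
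$$k=\ell\,\mathbb Ee^{v\max(Z,t)}>0,\qquad a=\mathbb Ee^{v(Z-t)_+}.\tag{9}$$

By continuity, it suffices to prove $\mathcal F\le G$ on a dense set. In Sections 2–4 we therefore assume $\cos\pi x\ne0$ and $K_{\lambda/2}(x)\ne0$. Put
$$\sigma=\frac{L_\lambda(x)}{K_{\lambda/2}(x)^2}-1=\frac{1-D}{k^2}-1=\frac b{a^2}-1,\qquad R=\frac{D}{(k-1)^2}=\frac{T}{W^2}.$$
With $\eta=1/k-1$ we have $\sigma=2\eta-(R-1)\eta^2$. Hence
$$\sigma\le\frac1{R-1}\quad\text{if }R>1.\tag{10}$$
Finally, for $Y\geq 0$ let
$$\psi(X)=X\log X-X+1,\qquad \Theta_Y(s)=\min\{\psi(s^2),\,1+Ys^2\}.$$

**Lemma 5.** *Let $Y\ge0$. Suppose that the quantities attached to each pair $(\lambda_j,x_j)$ satisfy $(d-1)\sigma_j\le Y$ and $D_j\ge\Theta_Y(k_j)$. Then $\mathcal F(x)\le G(x)$.*

*Proof.* After division by $\prod K_{\lambda_j/2}(x_j)^2$, the claim reads
$$1+\sum_j\sigma_j\le\prod_jk_j^{-2}.$$
The inequality $D_j\ge\Theta_Y(k_j)$ says that $\sigma_j\le\log k_j^{-2}$ or $\sigma_j\le-1-Y$. If the first alternative holds for every $j$, use $1+s\le e^s$. If the second holds for some $j$, the left side is at most $0$. ∎

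Theorem 1(a) therefore follows from the next statement.

**Proposition 6.** *For every $t>0$ there is $Y\ge5$, independent of $x$, such that $\sigma\le Y/10$ and $D\ge\Theta_Y(k)$.*

## 3. Preliminary estimates

**Lemma 7.** *If $v<2$, then $D\ge\psi(k^2)$. Equivalently, $\sigma\le-2\log k$.*

*Proof.* Write $k(y)=e^{\pm H(y)}$, where $\pm$ is the sign of $v$. Then $H(0)=0$, and (8) and (9) give
$$H'(y)=\frac{|v|\,\Phi(y)}{\mathbb Ee^{v(Z-y)_+}}>0\qquad(y>0).$$
For $v>0$ this is clearly increasing. For $v<0$ we have $k(y)=|v|\ell\int_y^\infty\Phi(s)e^{vs}ds$, so
$$\frac1{H'(y)}=\int_0^\infty \frac{\Phi(y+s)}{\Phi(y)}e^{vs}\,ds .$$
This decreases in $y$ because $\Phi$ is log-concave.

Thus $H$ is a convex increasing bijection of $[0,\infty)$. Consequently $H(y)+H(y')<2H(t)$ implies $y+y'<2t$, and
$$D=\iint_{\substack{y,y'>0\\ y+y'<2t}}k'(y)k'(y')\,dy\,dy'\ \ge\iint_{\substack{h,h'>0\\ h+h'<2H(t)}}e^{\pm(h+h')}\,dh\,dh'=\psi(k^2).\qquad∎$$

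### A comparison principle

Let $f(s)=2s\log|s|/(s-1)$, extended continuously, and let $s_Y=e^{(Y+1)/2}$. We have $\Theta_Y(1)=0$ and $\Theta_Y'(s)=2(s-1)f_Y(s)$, where
$$f_Y(s)=f(s)\quad(|s|<s_Y),\qquad f_Y(s)=\frac{Ys}{s-1}\quad(|s|>s_Y).$$
We use the following elementary facts.

* We have $f_Y\le f$ everywhere and $f\le2$ on $[-1,1]$. For $s<-1$ we have $f_Y(s)\le\min\{Y+1,\,2\log|s|\}$.
* The function $r\mapsto f(1+e^r)$ is increasing and convex, since its derivative is $2-2e^{-r}\log(1+e^r)$.
* Consequently $f_Y\le f(s_Y)=Y+1+\frac{Y+1}{s_Y-1}$. This is at most $Y+3$, and it is less than $Y+1.32$ when $Y\ge5$.

Put
$$J(y)=\frac{T'(y)}{(W^2)'(y)}=\frac{\Psi(2y)e^{2vy}}{W(y)W'(y)}.$$
The function $(k(y)-1)^2=(v\ell)^2W(y)^2$ is increasing, and
$$D=\int_0^tJ(y)\,d\big[(k(y)-1)^2\big],\qquad\Theta_Y(k(t))=\int_0^tf_Y(k(y))\,d\big[(k(y)-1)^2\big].\tag{11}$$
In particular,
$$R\ge\inf_{0<y\le t}J(y),\qquad\text{and}\qquad R\ge f(s_Y)\ \Longrightarrow\ D\ge\Theta_Y(k).\tag{12}$$

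Let $c=\pi^2/4$ and $\beta=0.797$, and define
$$J_\alpha(y)=\beta\big(\alpha uy^{3/2}+cy^{-1/2}\big).$$

**Lemma 8.** *Let $(\alpha,y_\alpha,C_\alpha)$ be $(\frac34,\frac85,8.2)$ or $(\frac45,\frac65,9)$. For $0<y\le y_\alpha$,*
$$J(y)\ge J_\alpha(y),\qquad |k(y)-1|\le\frac{\sqrt2}{J_\alpha(y)}\exp\Big(\frac{J_\alpha(y)^2}{C_\alpha}\Big).$$

*Proof.* Let $w(y)=(\pi/y)^{3/2}e^{uy-c/y}$. For $y\le8/5$, the right-hand series for $\Phi(y)$ and $\Psi(2y)$ in (4) and (5) alternate with decreasing terms. Hence $W'\le w$ and
$$\Psi(2y)e^{2vy}\ge\sqrt{2/\pi}\,\big(1-4e^{-3\pi^2/(2y)}\big)\,y^{3/2}w^2\ge\beta y^{3/2}w^2 .$$

Let $h=\alpha u+c/y^2$. The inequality $(w/h)'\ge w$ is equivalent to
$$\alpha(1-\alpha)u^2+u\Big(\frac{(1-\alpha)c}{y^2}-\frac{3\alpha}{2y}\Big)+\frac c{2y^3}\ge0 .$$
By the AM–GM inequality applied to the outer terms, this holds if
$$(1-\alpha)c+\sqrt{2c\alpha(1-\alpha)y}\ge\tfrac32\alpha y .$$
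By concavity it suffices to check $y=y_\alpha$. There the two cases read $1.833\ldots\ge1.8$ and $1.466\ldots\ge1.44$. Integrating from $0$ gives $W\le w/h$, so $J\ge\beta y^{3/2}h=J_\alpha$.

Since $|v\ell|\le1/\pi$, we also get $|k(y)-1|\le w/(\pi h)=\beta\sqrt\pi\,e^{uy-c/y}/J_\alpha$. Maximizing a quadratic in $y^{-1/2}$ gives
$$uy-\frac cy=\frac1\alpha\Big(\frac{J_\alpha}{\beta\sqrt y}-\frac{(1+\alpha)c}{y}\Big)\le\frac{J_\alpha^2}{\beta^2\pi^2\alpha(1+\alpha)}.$$
The last denominator is $8.22\ldots$ or $9.02\ldots$ in the two cases, and $\beta\sqrt\pi<\sqrt2$. ∎

**Proof of Theorem 2(a).** Each coordinate has $t\le\pi/(2+\sqrt d)^2<8/5$. By (12) and Lemma 8,
$$R\ge\beta c/\sqrt t\ge2+\sqrt d.$$
Take $Y=\sqrt d-1$. Then (10) gives $(d-1)\sigma\le Y$. Since $R\ge Y+3$, (12) gives $D\ge\Theta_Y(k)$. Now apply Lemma 5. ∎

## 4. Proof of Proposition 6

Put $\gamma=2t-2$ and $q=e^{-2t}=e^{-\gamma-2}$. We take
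$$Y=5\quad(t\le\tfrac85),\qquad Y=\max\{5,Y_1\}\quad(t>\tfrac85),\qquad\text{where } Y_1=2.5\gamma+(10+2.5\gamma)q .$$

### 4.1. The bound $\sigma\le Y/10$

The weighted AM–GM inequality gives
$$J_{3/4}(y)\ge\beta(3u)^{1/4}(4c/3)^{3/4}=\beta\pi^{3/2}\sqrt{|x|/3}.$$
Therefore
$$J_{3/4}>3\ \text{ if }v>2,\qquad J_{4/5}\ge J_{3/4}>4\ \text{ if }v>6.\tag{13}$$

Suppose $v>2$. Then $W(y)\le\Phi(y)e^{vy}/v$. For $y\ge8/5$, (3) and (6) give $J(y)\ge v(2y-2)/\Phi(y)^2\ge3$. Together with Lemma 8 and (13), this shows that
$$R\ge3\qquad(v>2,\ t>0).\tag{14}$$
So $\sigma\le\frac12$ by (10).

If $0<v<2$, then $k>1$, and $\sigma<0$ by Lemma 7.

It remains to treat $-\frac14\le v<0$. For $t\ge8/5$, (4) gives $\mathbb E(Z-t)_+=\int_t^\infty(1-\Phi)\le\frac32q$. By (9) and Jensen's inequality,
$$a\ge e^{-3q|v|/2}\qquad(t\ge\tfrac85).\tag{15}$$

If $t\le8/5$, we use Lemma 7, the fact that $k(t)$ decreases in $t$, the bound $\ell\ge1+|v|$, and (15) at $t=8/5$. They give
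$$\sigma\le-2\log k(\tfrac85)\le2\big(1.662|v|-\log(1+|v|)\big)<0.39 .$$

If $t>8/5$, we use $(2n+1)^2\le\frac92v_n$ for $n\ge1$ in (7) and obtain
$$b\le1+\frac\gamma4+\frac1{16}\Big(\frac94+9t\Big)\sum_{n\ge1}q^{v_n}\le1+\frac\gamma4+0.05q .$$
With (15), this gives
$$1+\sigma\le(1+\gamma/4)e^{0.8q}\le(1+\gamma/4)(1+q)=1+Y_1/10.$$

### 4.2. The bound $D\ge\Theta_5(k)$ for $t\le8/5$

By Lemma 7 we may assume $v>2$. By (11), it suffices to show that $J(y)\ge f_5(k(y))$ for $0<y\le8/5$. Recall that $f_5\le f(e^3)<6.32$.

*Case $|k(y)|\le1$.* Here $f_5(k(y))\le2<J(y)$.

*Case $k(y)<-1$.* Here $f_5(k(y))\le\min\{6,2\log|k(y)|\}$. Let $\rho=J_{3/4}(y)$. By (13) we may assume $3\le\rho\le6$. The convex function
$$\log(\sqrt2/\rho)+\rho^2/8.2-\rho/2$$
is less than $-1$ at $\rho=3$ and less than $-0.05$ at $\rho=6$. Lemma 8 now gives $|k(y)|\le|k(y)-1|\le e^{\rho/2}$. Hence $f_5(k(y))\le\rho\le J(y)$.

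*Case $k(y)>1$.* Now $v\ell>0$, so $v>6$ and $u>25/4$. If $y\ge6/5$, then
$$J(y)\ge\beta\Big(\tfrac{75}{16}(\tfrac65)^{3/2}+c(\tfrac85)^{-1/2}\Big)>6.4 .$$
If $y<6/5$, let $\rho=J_{4/5}(y)$. By (13) we may assume $4\le\rho\le6.32$. Lemma 8 gives
$$f_5(k(y))\le f(1+X(\rho)),\qquad X(\rho)=\sqrt2\,e^{\rho^2/9}/\rho .$$
Since $\log X$ is convex, so is $\rho\mapsto f(1+X(\rho))$. At one endpoint, $X(4)<2.1$ and $f(3.1)<4$. At the other, $X(6.32)<19<e^3-1$ and $f(e^3)<6.32$. Thus $f(1+X(\rho))\le\rho\le J(y)$ throughout.

### 4.3. The bound $D\ge\Theta_Y(k)$ for $t>8/5$

Here $\gamma>1.2$, and again we may assume $v>2$. Put $z=\gamma v$ and $\omega=|\ell(v)|e^v$. By (3),
$$T\ge\int_2^{2t}(y-2)e^{vy}dy=\frac{e^{2v}\psi(e^z)}{v^2},\qquad\text{so}\qquad D\ge\omega^2\psi(e^z).\tag{16}$$

**The range $v>6$.** Combining (16) with $W\le\Phi(t)e^{tv}/v$ gives $R\ge(6\gamma-1)/\Phi(t)^2$. By (6), this is at least $5\gamma/\Phi(t)^2\ge7.5$. It is also at least $6\gamma-1>Y_1+1.32$, because $(10+2.5\gamma)q<0.54$. So $R\ge Y+1.32$, and (12) applies.

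**The range $2<v<6$.** Here $\ell<0$ and $k<1$. If $k\ge-1$, then (14) and (11) give $D\ge3(k-1)^2\ge\Theta_Y(k)$.

We may therefore assume that $k=-\kappa$ with $\kappa>1$, and that $D<\psi(\kappa^2)$. We must prove that
$$A:=\frac{D-1}{\kappa^2}\ge\max\{5,Y_1\}.$$

By (8), $\kappa=a\omega e^{z/2}$, and in particular $a>0$. In the series (7) for $a$, the terms with $n\ge2$ alternate, decrease in size, and begin with a negative term. Hence
$$0<a\le1-\frac\varepsilon2,\qquad\text{where }\varepsilon=\frac{6qv}{v-2}.$$
It follows that
$$2\log a\le-\varepsilon,\qquad a^{-2}\ge1+\varepsilon,\qquad a^{-2}\ge\tfrac{27}8\varepsilon.\tag{17}$$
The last inequality uses $s(1-s)^2\le4/27$ on $[0,1]$.

We claim that $\omega>1$. Otherwise $1<\kappa^2\le\omega^2e^z\le e^z$. Since $\psi(X)/X$ increases for $X\ge1$, this would give $\psi(\kappa^2)\le\omega^2\psi(e^z)\le D$, contrary to assumption.

The product formula for $\ell$ shows that $\log\omega$ is concave in $v\in(2,6)$. At $v=2.64$, that is, at $x=1.7$,
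$$\omega=\frac{e^{2.64}\sin(\pi/5)}{2.64\,\pi}=0.993\ldots,\qquad\frac{d\log\omega}{dv}=1-\frac1{2.64}+\frac{\pi\cot(\pi/5)}{3.4}=1.89\ldots$$
Since $\omega>1$ at our point, we conclude that $v>2.64$ and $\log\omega\le2(v-2.64)$.

From (16) and $\omega>1$ we get $D-1\ge\omega^2e^z(z-1)$, that is,
$$A\ge(z-1)/a^2.\tag{18}$$
The assumption $D<\psi(\kappa^2)$ means that $A<2\log\kappa-1$. With (17) and (18), it yields
$$(z-1)(1+\varepsilon)<z-1+2\log\omega-\varepsilon .$$
Thus $z\varepsilon<4(v-2.64)$. Since $v^2/(v-2)\ge8$, we also have $z\varepsilon\ge48\gamma q$. Therefore
$$v>2.64+12\gamma q,\qquad(z-1)\varepsilon\ge48q(\gamma-1/v)\ge q(48\gamma-19).$$
Inserting these bounds and (17) in (18) gives
$$A\ge2.64\gamma-1+q(12\gamma^2+48\gamma-19),\tag{19}$$
$$A\ge\tfrac{27}8\,q\,(48\gamma-19).\tag{20}$$

We finish with the observation that a product of $q=e^{-\gamma-2}$ and positive linear functions of $\gamma$ is log-concave. Its minimum on an interval is therefore attained at an endpoint.

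*Proof that $A\ge Y_1$.* By (19), it suffices to show that
$$q\,p(\gamma)\ge1-0.14\gamma,\qquad\text{where } p(\gamma)=12\gamma^2+45.5\gamma-29 .$$
At $\gamma=1.2,\ 4,\ 5$ the left side exceeds $1.7,\ 0.85,\ 0.45$ respectively. The right side is at most $0.832$ on $[1.2,4]$ and at most $0.44$ on $[4,5]$. This settles $\gamma\le5$. For $\gamma\ge5$ we have $p(\gamma)>498$, while $s\le e^{s-1}$ gives
$$1-0.14\gamma=0.14\,(\tfrac{50}7-\gamma)\le0.14\,e^{57/7}q<482\,q .$$

*Proof that $A\ge5$.* For $\gamma\ge2$ we have $A\ge Y_1\ge5$. On $[1.5,2]$, the last term of (19) exceeds $2.28$ at both endpoints, so $A\ge2.96+2.28>5$. On $[1.2,1.5]$, the right side of (20) exceeds $5.3$ at both endpoints.

This proves Proposition 6, and with it Theorem 1(a). ∎

## 5. The obstruction: proof of Theorems 1(b) and 2(b)

Fix $d\ge2$. Let $\tau_j=\pi\lambda_j$, and suppose that $\tau\le\tau_j\le11\tau$ with $\tau\to\infty$. Implied constants depend only on $d$. In this section $u_j=x_j^2$ and $v_j=x_j^2-\frac14$ denote coordinates, and we normalize the Gaussian as
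$$\widetilde G(x)=\exp\Big(-\sum_j\tau_jv_j\Big).$$
Call $F\in\mathcal B_d$ *exact* if $F\le\widetilde G$ with equality on $\Lambda$.

If (1) is an equality, then an exact $F$ exists. Indeed, a maximizing sequence $F_i$ is bounded in $L^1$, because $|F_i|\le2\widetilde G-F_i$. It is therefore uniformly bounded and equicontinuous, and a subsequence converges locally uniformly to a minorant $F\in\mathcal B_d$. Since $\sum_\Lambda(\widetilde G-F_i)\to0$, the limit is exact.

By averaging, we may take $F$ even in each variable, and symmetric if the $\tau_j$ are equal. Fixing $x_j\in\mathbb Z+\frac12$ and dividing by $e^{-\tau_jv_j}$ gives an exact function of $d-1$ variables. So it suffices to prove Theorem 1(b) for $d=12$.

**Lemma 9.** *If $F$ is exact and even in each variable, then uniformly on $\mathbb R^d$,*
$$F(x)=P\cdot\prod_j\ell(v_j)^2+O(e^{-\tau/4}),\qquad P=\sum_{S\subset\{1,\dots,d\}}p_S\prod_{j\in S}u_j,\tag{21}$$
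*where $p_S\le o(1)$ for every nonempty $S$. In the variables $v_j$,*
$$P=1-\sum_j(\tau_j-2)v_j+(\text{terms of degree at least }2).\tag{22}$$

*Proof.* **Step 1: $\|F\|_\infty=O(\tau^d)$.** Let $w\in\{\frac12,\frac12+\frac1\tau\}^d$. Then $\sum_{n\in\mathbb Z^d}\widetilde G(n+w)=O(1)$ and $\sum_nF(n+w)=\int F>0$. Hence $\sum_n|F(n+w)|=O(1)$. For $\xi\in(0,1)^d$, Poisson summation gives
$$\sum_{m\in\{0,-1\}^d}\widehat F(\xi+m)e^{2\pi im\cdot w}=\sum_{n\in\mathbb Z^d}F(n+w)e^{-2\pi i(n+w)\cdot\xi}=O(1).$$
As $w$ varies, this is a linear system whose matrix is the $d$-th tensor power of
$$\begin{pmatrix}1&-1\\1&-e^{-2\pi i/\tau}\end{pmatrix}.$$
The inverse of this $2\times2$ matrix is $O(\tau)$. So $\widehat F=O(\tau^d)$, and hence $F=O(\tau^d)$. By Bernstein's inequality, derivatives of any fixed order obey the same bound. This step is also valid for $d=1$.

**Step 2: only the central nodes matter.** By [V, Theorem 9], every $h\in\mathcal B_1$ satisfies
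$$h(x)=\frac{\cos^2\pi x}{\pi^2}\sum_{n\in\mathbb Z+\frac12}\Big(\frac{h(n)}{(x-n)^2}+\frac{h'(n)}{x-n}\Big).$$
Let $\Pi h$ be the sum of the terms with $n=\pm\frac12$. For even $h$,
$$\Pi h=\ell(v)^2\big(h(\tfrac12)(1+2v)+h'(\tfrac12)v\big).\tag{23}$$
Let $\Pi_j$ denote this operator in the variable $x_j$.

Write $x=(x_1,x')$, and suppose first that $|x_j|\ge\frac12$ for all $j\ge2$. Let $n$ be a half-integer with $|n|\ge\frac32$, and put $\delta_n=e^{-\tau|n|/4}$. For $|x_1-n|\le\frac12$ we have $F(x)\le\widetilde G(x)\le\delta_n^2$. Step 1 in dimension $d-1$ gives $F(n,x')=O(\tau^d\delta_n^2)$. Taylor's formula at $x_1=n\pm\delta_n$ then gives $\partial_1F(n,x')=O(\tau^d\delta_n)$. Summing over $n$, we obtain for all $x_1$
$$F-\Pi_1F=O(\tau^de^{-3\tau/8})=O(e^{-\tau/4}).\tag{24}$$

Entire functions $h$ of exponential type at most $2\pi$ that are bounded on $\mathbb R$ satisfy
$$\sup_{\mathbb R}|h|\le C\sup_{|x|\ge1/2}|h|$$
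with an absolute constant $C$. Otherwise a normal families argument would produce a nonzero entire function vanishing for all real $|x|>\frac12$. Applying this in $x_2,\dots,x_d$ in turn extends (24) to all of $\mathbb R^d$.

The same estimate holds for each $\Pi_j$. By Bernstein's inequality, these operators are bounded in the supremum norm on bounded functions with spectrum in $Q$. Hence $F=\Pi_1\cdots\Pi_dF+O(e^{-\tau/4})$. By (23), this is (21), with $p_S=O(\tau^d)$. Formula (22) holds because $F$ and $\widetilde G$ have the same value and gradient at $(\frac12,\dots,\frac12)$.

**Step 3: the signs.** Let $S\ne\emptyset$ and $M=\lceil\tau^d\rceil$. Take $x_j=M$ for $j\in S$, and $x_j=0$ otherwise. At this point $F\le\widetilde G\le e^{-\tau}$ and $\prod\ell(v_j)^2\gg M^{-4d}$. So (21) gives $P\le o(1)$ there. On the other hand,
$$P=p_SM^{2|S|}+O(\tau^dM^{2|S|-2}).$$
Hence $p_S\le o(1)$. ∎

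We shall use the values
$$\ell(-\tfrac14)=\frac4\pi,\qquad|\ell(\tfrac{11}4)|=\frac4\pi\cdot\frac{\cos(\pi\sqrt3)}{11}.$$

**Proof of Theorem 1(b).** Let $d=12$ and $\tau_j=\tau$. Suppose that exact functions exist for arbitrarily large $\tau$. By symmetry, $p_S=p_{|S|}$. Evaluating $P$ at $u_1=\dots=u_{12}=\frac14$ gives
$$1=p_0+3p_1+\sum_{i\ge2}\binom{12}i4^{-i}p_i\le p_0+3p_1+o(1).$$
At $x^*=(\sqrt3,0,\dots,0)$ we therefore have $P=p_0+3p_1\ge1-o(1)$, while $\widetilde G(x^*)=1$. By (21), letting $\tau\to\infty$ in $F(x^*)\le1$ gives
$$\Big(\frac4\pi\Big)^{12}\frac{\cos(\pi\sqrt3)}{11}\le1 .$$
But the left side is $1.099\ldots$, a contradiction. ∎

**Proof of Theorem 2(b).** Let $d=2$ and $(\tau_1,\tau_2)=(\tau,11\tau)$. Suppose again that exact functions exist for arbitrarily large $\tau$. Take
$$v_2=-\frac14,\qquad v_1=\frac{11\tau-2}{4(\tau-2)}\to\frac{11}4.$$
The linear terms in (22) cancel, so $P=1+p_{\{1,2\}}v_1v_2\ge1-o(1)$. Also $\widetilde G=e^{-2(v_1+v_2)}\to e^{-5}$. By (21),
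$$0.098\ldots=\Big(\frac4\pi\Big)^2\frac{\cos(\pi\sqrt3)}{11}\le e^{-5/2}=0.082\ldots,$$
a contradiction. ∎

## 6. Subordination and the Hilbert-type inequality

Write $\mathcal F_\lambda$ for (2) when all the $\lambda_j$ equal $\lambda$.

**Proof of Theorem 3.** We follow the distribution method of [CLV]. By Theorem 1(a),
$$E=\int(G_\lambda-\mathcal F_\lambda)\,d\nu(\lambda)$$
is nonnegative and has integral $\Delta$. By Fubini's theorem, $\widehat E=\widehat g$ outside $Q$. By the Paley–Wiener–Schwartz theorem, $g-E$ agrees almost everywhere with a real entire function $l_0$ with spectrum in $Q$. Thus $l_0\le g$ on $\mathbb R^d\setminus\{0\}$, and $\int(g-l_0)=\Delta$.

We next show that $l_0=g$ on $\Lambda$. Let $\theta(\lambda,s)=\sum_{n\in\mathbb Z}e^{-\pi\lambda(n+s)^2}$. Poisson summation for $\mathcal F_\lambda$ gives
$$p(x):=\sum_{n\in\mathbb Z^d}E(x+n)=\int\Big(\prod_j\theta(\lambda,x_j)-\theta(\lambda)^d\Big)d\nu(\lambda).$$
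This is finite almost everywhere. Choose $x^0$ with $p(x^0)<\infty$ and with no coordinate in $\mathbb Z+\frac12$.

By Jacobi's triple product, $\theta(\lambda,s)$ is an increasing function of $\cos2\pi s$. So for $x$ near $\Lambda$, the integrand is dominated by its value at $x^0$. By dominated convergence, $p(x)\to0$ as $x$ tends to a point of $\Lambda$. Since $0\le g-l_0\le p$ almost everywhere, continuity gives $l_0=g$ on $\Lambda$.

If $l$ is any competitor with $\int(g-l)<\infty$, then $l_0-l\in\mathcal B_d$. Hence
$$\int(l_0-l)=\sum_{n\in\Lambda}\big(g(n)-l(n)\big)\ge0.\qquad∎$$

**Proof of Corollary 4.** Let $\lambda=1/s$. Then $\lambda^{d/2}\widehat{G_\lambda}(\xi)=e^{-\pi s|\xi|^2}$ and $\lambda^{1/2}\theta(\lambda)=\vartheta(s)$. The transform of $\mathcal F_\lambda$ vanishes for $\|\xi\|_\infty\ge1$. Expanding
$$\int(G_\lambda-\mathcal F_\lambda)(x)\,\Big|\sum_ja_je^{-2\pi i\xi_j\cdot x}\Big|^2dx\ge0$$
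therefore gives
$$\sum_{i\ne j}a_i\overline{a_j}\,e^{-\pi s|\xi_i-\xi_j|^2}\ge-\big(1-\vartheta(s)^d\big)\sum_j|a_j|^2.\tag{25}$$
Now integrate against $\mu$. The resulting constant is finite, because $0\le1-\vartheta(s)^d\le2de^{-\pi s}$.

For sharpness, take the points $n\in\{1,\dots,M\}^d$ with coefficients $(-1)^{n_1+\dots+n_d}$. The left side of (25), divided by $M^d$, equals $\vartheta_M(s)^d-1$, where
$$\vartheta_M(s)=\sum_{|n|<M}\Big(1-\frac{|n|}M\Big)(-1)^ne^{-\pi sn^2}.$$
We have $\vartheta_M\le1$ because the terms alternate and decrease, and $\vartheta_M\ge\vartheta$ by (25) with $d=1$. Also $\vartheta_M\to\vartheta$ as $M\to\infty$. Dominated convergence shows that the constant cannot be improved. ∎
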